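\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{breaklinks=true}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hct}{\mathrm{H}_{\mathrm{ct}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[QI-invariance of group $L^p$-cohomology from one resolution]
{Quasi-isometric invariance\\ of continuous group $L^p$-cohomology\\ from a single resolution}
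\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Bourdon and R\'emy that quasi-isometric locally compact second countable groups have the same continuous $L^p$-cohomology.
To a net in a group $G$ we attach a resolution of $L^p(G)$, of \v{C}ech type, whose invariant part depends only on the coarse geometry of the net.
The cohomologies of two quasi-isometric groups are then computed by one and the same complex.
As an application, we recover the vanishing theorem of Bourdon and R\'emy for admissible simple Lie groups, by Pansu's flow argument.

\vspace*{2mm} \noindent{2020 Mathematics Subject Classification: } 20J06, 20F65, 22D05, 22E41.

\vspace*{2mm} \noindent{Keywords and Phrases: } $L^p$-cohomology, locally compact group, quasi-isometry, coarse equivalence, relatively injective resolution, cohomology vanishing.
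\end{abstract}

\tableofcontents

\setlength{\parskip}{\medskipamount}

\section{Introduction}
\label{s-intro}

A locally compact second countable group $G$ carries a left Haar measure and, by \cite{Str}, a left-invariant proper metric that defines its topology.
For $1 \leqslant p < \infty$, it acts on $L^p(G)$ by right translations: $(h \cdot v)(g) = v(gh)$.
The continuous cohomology $\Hct^*\bigl(G, L^p(G)\bigr)$ of this representation is called the \emph{group $L^p$-cohomology} of $G$, and its largest Hausdorff quotient is called the \emph{reduced} one.

Our purpose is to give a simpler proof of the following result.
For quasi-isometries and $p>1$ it is the main theorem of M.~Bourdon and B.~R\'emy \cite[Th.~1.1 and Cor.~3.7]{BR}.

\begin{theorem}
\label{thm-main}
Let $1 \leqslant p < \infty$, and let $F : G_1 \to G_2$ be a quasi-isometry, or more generally a coarse equivalence, between locally compact second countable groups with left-invariant proper metrics.
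Then $F$ determines an isomorphism of graded topological vector spaces
$$F^* : \Hct^*\bigl(G_2, L^p(G_2)\bigr) \to \Hct^*\bigl(G_1, L^p(G_1)\bigr),$$
and likewise in reduced cohomology.
It comes from a homotopy equivalence between the complexes of invariant continuous cochains.
Maps at bounded distance from each other determine the same isomorphism, and one has $\id^* = \id$ and $(F' \circ F)^* = F^* \circ F'^*$.
\end{theorem}

The statement goes back to M.~Gromov \cite[p.~219]{G} for groups with a finite classifying space.
G.~Elek \cite{Elek} treated finitely generated groups, and degree $1$ is in \cite{T, CT}.
R.~Sauer and M.~Schr\"odl \cite{SaSc} proved it, independently of \cite{BR}, for $p=2$ and coarse equivalences of unimodular groups.
Ya.~Kopylov and E.~Sequeira \cite{KS} extended it to Orlicz coefficients.

The proofs in \cite{BR, SaSc, KS} share a plan in three stages.
First, continuous cochains are replaced by locally integrable ones, by Ph.~Blanc's theorem \cite{Bl} or a variant of it.
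Next, invariant measurable cochains are identified with the asymptotic cochains of P.~Pansu.
Finally, one quotes or reproves Pansu's invariance theorem \cite{Pa95, Genton}: cochains are pulled back through smoothing kernels along $F$ and along a quasi-inverse, and a prism operator shows that the two pull-backs are homotopy inverses.

We use none of these three results.
We resolve $L^p(G)$ by the \v{C}ech cochains, with values in $L^p$ functions, of the coverings of $G$ by large balls centred at the points of a net.
The group translates the functions and \emph{does not move the net}.
So the invariant cochains are the families of constants, and they form a complex that is literally unchanged when the net is composed with $F$.
Thus no cochain has to be pulled back along $F$, no quasi-inverse appears, and $F$ need not be measurable.
The only homological input is the uniqueness of resolutions, whose short proof is included.

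Several ingredients are borrowed.
Relatively injective resolutions and their uniqueness are due to G.~Hochschild and G.~Mostow \cite{HM}, and averaging against a cut-off function is the usual way to check injectivity (see also \cite{Bl, Gui}).
The complex of constants is the one of Elek and Pansu, for a counting measure.
Comparing two theories through an acyclic \v{C}ech complex is the idea of A.~Weil's proof of de Rham's theorem \cite{Weil}.
For discrete groups, X.~Li \cite{Li} and A.~Margolis \cite{Mar} have also derived coarse invariance from homological algebra, using respectively groupoids and resolutions over metric spaces.
What we believe to be new is the resolution of Section \ref{s-proof} and its use to merge the three stages into one.

Bourdon and R\'emy were led to Theorem \ref{thm-main} by Gromov's question on vanishing below the rank, for which a positive answer has since been given in \cite{BBBS}.
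They call a simple real Lie group \emph{admissible} when one of its parabolic subgroups has a radical quasi-isometric to a real hyperbolic space $\mathbb{H}^d$, $d \geqslant 2$.
For completeness we also prove their second theorem \cite[Th.~1.4]{BR}, in the following form.

\begin{theorem}
\label{thm-vanishing}
Let $G$ be admissible, with $d$ as above, and let $D$ be the dimension of its symmetric space.
For $1 < p < \infty$, the space $\Hct^k\bigl(G, L^p(G)\bigr)$ is zero whenever
$$k \leqslant \frac{d-1}{p} \qquad \text{or} \qquad k > \frac{d-1}{p} + D - d + 1.$$
\end{theorem}

These ranges contain those of \cite[Th.~1.4]{BR}, namely $k = 0$, $k \geqslant D$, $k \leqslant \frac{d-1}{p}$ and $k \geqslant \frac{d-1}{p} + D-d+2$.
The proof needs no spectral sequence, no Poincar\'e duality and no knowledge of the $L^p$-cohomology of $\mathbb{H}^d$.
We claim no novelty for its method: it is Pansu's contraction along a flow \cite[Prop.~10]{P1}, which is applied to Iwasawa subgroups in \cite{BR2}.

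\subsection*{Conventions}
We write $e$ for the neutral element, $\dist$ for the metric, $B(g,r)$ for closed balls, and $|g| = \dist(e,g)$.
Left Haar measure is denoted by $dg$ or $\vol$.
Two maps from a set to $G$ are \emph{close} if they are at bounded distance from each other.
A map $F : G_1 \to G_2$ is a \emph{coarse equivalence} if every point of $G_2$ is within a fixed distance of its image, and if for every $r$ there is $r'$ such that
\begin{align*}
\dist(g,h) \leqslant r &\implies \dist(Fg,Fh) \leqslant r', \\
\dist(Fg,Fh) \leqslant r &\implies \dist(g,h) \leqslant r'.
\end{align*}
Simple Lie groups are connected with finite centre, and Lie groups carry left-invariant Riemannian metrics.

\subsection*{Remarks}
\textbf{1)} We assume that metrics define the topology, and this costs nothing.
If a left-invariant metric has compact closed balls, then by Baire's theorem its bounded sets are exactly the relatively compact ones.
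Hence the identity is a coarse equivalence between any two such metrics.

\textbf{2)} Non-unimodular groups need no special care in Theorem \ref{thm-main}.
The modular function occurs only in checking that an action is continuous.

\subsection*{Organization of the paper}
Section \ref{s-cohomology} recalls continuous cohomology and the uniqueness of resolutions.
Section \ref{s-nets} states a comparison theorem and deduces Theorem \ref{thm-main} from it.
The comparison theorem is proved in Section \ref{s-proof}.
Section \ref{s-vanishing}, on which nothing else depends, proves Theorem \ref{thm-vanishing}.

\section{Continuous cohomology}
\label{s-cohomology}

The material of this section is classical \cite{HM}, \cite[Chap.~III]{Gui}.

A \emph{$G$-module} is a Hausdorff locally convex real vector space $V$ with a linear action such that $G \times V \to V$ is continuous.
A \emph{$G$-morphism} is an equivariant continuous linear map.
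With the topology of compact convergence, the space $C(G^{k+1},V)$ of continuous maps is a $G$-module for
$$(t \cdot f)(g_0, \dots, g_k) = t \cdot f(t^{-1}g_0, \dots, t^{-1}g_k).$$
For a tuple $\sigma = (x_0, x_1, \dots)$, let $\partial_i \sigma$ be $\sigma$ with $x_i$ deleted.
Functions of tuples have the differential
\begin{equation}
\label{eq-delta}
(\delta f)(\sigma) = \sum_i (-1)^i f(\partial_i \sigma).
\end{equation}
By definition, $\Hct^*(G,V)$ is the cohomology of the complex of invariants $C(G^{k+1},V)^G$, $k \geqslant 0$, with the quotient topology.
Reduced cohomology is its quotient by the closure of $\{0\}$.
Topological isomorphisms pass to this quotient, so reduced cohomology needs no separate treatment.

\begin{definition}
\label{def-resolution}
A \emph{mean} on a $G$-module $U$ is a $G$-morphism $M : C(G,U) \to U$ that sends each constant map to its value.
A \emph{resolution} of $V$ is a complex of $G$-modules and $G$-morphisms
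$$0 \to \cA^{-1} = V \stackrel{\delta}{\to} \cA^0 \stackrel{\delta}{\to} \cA^1 \stackrel{\delta}{\to} \cdots$$
such that:
\begin{enumerate}
\item there are continuous linear maps $s : \cA^k \to \cA^{k-1}$, not necessarily equivariant, with $\delta s + s \delta = \id$ in all degrees $k \geqslant -1$;
\item each $\cA^k$ with $k \geqslant 0$ admits a mean.
\end{enumerate}
A \emph{morphism of resolutions} is a family of $G$-morphisms that commutes with $\delta$ and is the identity on $V$.
We write $\cA^G$ for the complex $(\cA^0)^G \to (\cA^1)^G \to \cdots$.
\end{definition}

In the usual terminology, these are the relatively injective strong resolutions.

\begin{example}
\label{ex-standard}
The modules $C(G^{k+1},V)$, $k \geqslant -1$, form the \emph{standard resolution}.
One takes $(sf)(\sigma) = f(e,\sigma)$ and $(M\Phi)(g_0, \dots, g_k) = \Phi(g_0)(g_0, \dots, g_k)$.
\end{example}

\begin{proposition}
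\label{prop-unique}
Between two resolutions $\cA$ and $\cB$ of $V$ there is a morphism $\cA \to \cB$.
Every such morphism restricts to a homotopy equivalence $\cA^G \to \cB^G$, and all of them induce the same topological isomorphism in cohomology.
\end{proposition}

\begin{proof}
We first show that, for $k \geqslant -1$ and $l \geqslant 0$, every $G$-morphism $\alpha : \cA^k \to \cB^l$ with $\alpha \delta = 0$ can be written $\alpha = \beta \delta$ for a $G$-morphism $\beta : \cA^{k+1} \to \cB^l$.
Using a mean $M$ on $\cB^l$, put
$$\beta(f) = M\bigl( h \mapsto h \cdot \alpha s (h^{-1} \cdot f) \bigr).$$
This is a $G$-morphism.
Since $\alpha s \delta = \alpha - \alpha \delta s = \alpha$, for $f = \delta f'$ the map under $M$ is constant with value $\alpha(f')$.
Hence $\beta \delta = \alpha$.

Starting from $u_{-1} = \id_V$, apply this to $\alpha = \delta u_k$ to get, inductively, maps $u_{k+1}$ with $u_{k+1} \delta = \delta u_k$.
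This gives a morphism.
Now let $w$ be the difference of two morphisms, so that $w_{-1} = 0$.
Start from $t_0 = 0 : \cA^0 \to \cB^{-1}$ and apply the same fact to $\alpha = w_k - \delta t_k$, which satisfies $\alpha\delta = 0$ by induction.
We get $G$-morphisms $t_{k+1}$ with $w_k = \delta t_k + t_{k+1} \delta$.
So any two morphisms are homotopic on invariants.
In particular, the two composites of morphisms $\cA \to \cB$ and $\cB \to \cA$ are homotopic to the identity on invariants.
\end{proof}

\section{Group $L^p$-cohomology and nets}
\label{s-nets}

Since $F$ need not be injective, it is convenient to regard nets as maps.

\begin{definition}
\label{def-net}
A \emph{net} in $G$ is a map $a : X \to G$ from a countable set $X$ such that:
\begin{enumerate}
\item for some $c$, the balls $B(a(x),c)$, $x \in X$, cover $G$;
\item for every $r$, the number $m(r) = \sup_{g \in G} \# \{ x : \dist(a(x), g) \leqslant r \}$ is finite.
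\end{enumerate}
\end{definition}

Nets exist.
Indeed, take a maximal subset of $G$ whose points are at mutual distances $>2$.
Then (1) holds with $c=2$.
The unit balls around its points are disjoint, so $m(r) \leqslant \vol B(e,r+1) / \vol B(e,1)$.

For $\sigma = (x_0, \dots, x_k) \in X^{k+1}$, set $\diam \sigma = \max_{i,j} \dist(a(x_i), a(x_j))$.
For $k \geqslant 0$, let $E^k(a)$ be the space of functions $u : X^{k+1} \to \mathbf{R}$ for which all the semi-norms
\begin{equation}
\label{eq-E}
\Bigl( \sum_{\diam \sigma \leqslant r} |u(\sigma)|^p \Bigr)^{1/p}, \qquad r > 0,
\end{equation}
are finite.
We give it the topology they define, and the differential \eqref{eq-delta}.

\begin{theorem}
\label{thm-comparison}
For every net $a : X \to G$, the complex $E^*(a)$ is homotopy equivalent to $C\bigl(G^{*+1}, L^p(G)\bigr)^G$.
The resulting topological isomorphisms
$$\kappa_a : \mathrm{H}^*\bigl(E^*(a)\bigr) \to \Hct^*\bigl(G, L^p(G)\bigr)$$
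are natural in the following sense.
If $b : Y \to G$ is a net and $\theta : X \to Y$ is a map with $b \theta$ close to $a$, then the pull-back $\theta^*$ maps $E^*(b)$ continuously to $E^*(a)$, and $\kappa_a \theta^* = \kappa_b$.
\end{theorem}

We prove this in the next section, and first derive the main result.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $a : X \to G_1$ be a net.
By the definition of a coarse equivalence, $Fa$ is a net in $G_2$, and a set of tuples has bounded diameters for $a$ if and only if it has for $Fa$.
Therefore
$$E^*(Fa) = E^*(a)$$
as complexes of topological vector spaces.
Put $F^* = \kappa_a \kappa_{Fa}^{-1}$.
It is a topological isomorphism, induced by a homotopy equivalence.

Let $b : Y \to G_1$ be another net, and let $\tilde F$ be close to $F$.
Condition (1) for $b$ provides $\theta : X \to Y$ with $b\theta$ close to $a$.
Then $\tilde F b \theta$ is close to $Fa$.
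So $\kappa_b = \kappa_a \theta^*$ and $\kappa_{\tilde F b} = \kappa_{Fa} \theta^*$, whence $\kappa_b \kappa_{\tilde F b}^{-1} = \kappa_a \kappa_{Fa}^{-1}$.
Thus $F^*$ depends neither on the net nor on bounded perturbations of $F$.
Finally $\id^* = \id$, and computing $F'^*$ with the net $Fa$ gives
$$F^* F'^* = \kappa_a \kappa_{Fa}^{-1} \, \kappa_{Fa} \kappa_{F'Fa}^{-1} = (F'F)^*. \qedhere$$
\end{proof}

\section{Proof of the comparison theorem}
\label{s-proof}

Fix a net $a : X \to G$, with $c$ and $m(r)$ as in Definition \ref{def-net}.
For $k \geqslant -1$ and $\sigma = (x_0, \dots, x_k) \in X^{k+1}$, set
$$B_r(\sigma) = \{ g \in G : \dist(g, a(x_i)) \leqslant r \text{ for all } i \}.$$
These sets increase to $G$ as $r \to \infty$.
Let $\cA^k(a)$ be the space of families $f = (f_\sigma)_{\sigma \in X^{k+1}}$ of elements of $L^p_{\mathrm{loc}}(G)$ such that, for every $r>0$,
$$\Vert f \Vert_r^p := \sum_{\sigma} \int_{B_r(\sigma)} |f_\sigma(g)|^p \, dg < \infty.$$
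The semi-norms $\Vert \cdot \Vert_r$ increase with $r$ and define a Hausdorff topology.
For $k=-1$ the only tuple is the empty one and $B_r(\varnothing) = G$, so $\cA^{-1}(a) = L^p(G)$.
Define
$$(h \cdot f)_\sigma(g) = f_\sigma(gh), \qquad (\delta f)_\sigma = \sum_i (-1)^i f_{\partial_i \sigma}.$$
These two operations commute, and $\delta \delta = 0$.

\begin{lemma}
\label{lem-resolution}
The complex $\cA^*(a)$ is a resolution of $L^p(G)$.
\end{lemma}

\begin{proof}
\emph{The action.}
Since $\dist(g,gh) = |h|$, we have $B_r(\sigma) h \subset B_{r+|h|}(\sigma)$.
Hence $\Vert h \cdot f \Vert_r \leqslant \Delta(h)^{-1/p} \Vert f \Vert_{r+|h|}$, where $\Delta$ is the modular function.
So compact subsets of $G$ act equicontinuously.
The families with finitely many non-zero entries are dense, and their orbit maps are continuous because translation is continuous in $L^p_{\mathrm{loc}}(G)$.
Therefore $\cA^k(a)$ is a $G$-module.

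\emph{The differential.}
Given $g$, $i$ and $\partial_i \sigma$, the condition $g \in B_r(\sigma)$ leaves at most $m(r)$ choices for $x_i$, and it implies $g \in B_r(\partial_i\sigma)$.
Thus $\Vert \delta f \Vert_r \leqslant (k+2) \, m(r)^{1/p} \Vert f \Vert_r$ for $f \in \cA^k(a)$.

\emph{The contraction.}
Enumerate $X$, and let $\nu(g)$ be the first $x$ such that $g \in B(a(x),c)$.
The map $\nu : G \to X$ is Borel.
Put
$$(sf)_\sigma(g) = f_{(\nu(g), \sigma)}(g).$$
If $r \geqslant c$ and $g \in B_r(\sigma)$, then $g \in B_r(\nu(g),\sigma)$.
So $\Vert sf \Vert_r \leqslant \Vert f \Vert_r$ for $r \geqslant c$.
Moreover $s\delta + \delta s = \id$, because
$$(s \delta f)_\sigma(g) = f_\sigma(g) - \sum_i (-1)^i f_{(\nu(g), \partial_i \sigma)}(g) = f_\sigma(g) - (\delta s f)_\sigma(g).$$

\emph{The mean.}
Let $k \geqslant 0$.
Choose a continuous function $\varphi \geqslant 0$ of integral $1$, supported in $B(e,1)$.
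For $\Phi \in C\bigl(G, \cA^k(a)\bigr)$ and $\sigma = (x_0, \dots, x_k)$, put
$$(M\Phi)_\sigma(g) = \int_G \varphi\bigl(a(x_0)^{-1} g h\bigr) \, \Phi(h)_\sigma(g) \, dh.$$
For $g \in B_r(\sigma)$, the first factor vanishes unless $|h| = \dist(g,gh) \leqslant r+1$.
So on each $B_r(\sigma)$ this is the integral of a continuous compactly supported map from $G$ to the Banach space $L^p(B_r(\sigma))$.
Minkowski's inequality gives
$$\Vert M\Phi \Vert_r \leqslant (\max \varphi) \int_{B(e,r+1)} \Vert \Phi(h) \Vert_r \, dh,$$
so $M$ is a continuous linear map to $\cA^k(a)$.
By left invariance of $dh$, the first factor has integral $1$ for every $g$.
Hence $M$ sends a constant map to its value.
Finally, for $t \in G$, the substitution $h \mapsto th$ gives
\begin{align*}
\bigl(M(t \cdot \Phi)\bigr)_\sigma(g)
&= \int_G \varphi\bigl(a(x_0)^{-1} g h\bigr) \, \Phi(t^{-1}h)_\sigma(gt) \, dh \\
&= \int_G \varphi\bigl(a(x_0)^{-1} g t h\bigr) \, \Phi(h)_\sigma(gt) \, dh = (M\Phi)_\sigma(gt),
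\end{align*}
so $M$ is equivariant.
\end{proof}

\begin{lemma}
\label{lem-invariants}
One has $\cA(a)^G = E^*(a)$ as complexes of topological vector spaces.
\end{lemma}

\begin{proof}
Suppose $v \in L^p_{\mathrm{loc}}(G)$ is fixed by all right translations.
By Fubini's theorem there is a $g$ such that $v(gh) = v(g)$ for almost every $h$, so $v$ is constant almost everywhere.
Hence the invariant elements of $\cA^k(a)$ are its families of constants $u = (u(\sigma))_\sigma$.
For such a family,
$$\Vert u \Vert_r^p = \sum_\sigma \vol B_r(\sigma) \, |u(\sigma)|^p.$$
The weight $\vol B_r(\sigma)$ is at most $\vol B(e,r)$, and it is zero if $\diam \sigma > 2r$.
It is at least $\vol B(e,1)$ if $\diam \sigma \leqslant r-1$, since then $B_r(\sigma) \supset B(a(x_0),1)$.
So these semi-norms and those in \eqref{eq-E} define the same space and the same topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comparison}]
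By the two lemmas and Proposition \ref{prop-unique}, any morphism from $\cA(a)$ to the standard resolution of $L^p(G)$ restricts to the required homotopy equivalence.
All such morphisms induce the same map in cohomology, which we take as $\kappa_a$.

Now suppose that $\dist(b\theta(x), a(x)) \leqslant \rho$ for all $x$, and put $(\theta^* f)_\sigma = f_{\theta\sigma}$ for $f \in \cA^k(b)$.
The fibres of $\theta$ have at most $m(\rho)$ points, and $B_r(\sigma) \subset B_{r+\rho}(\theta\sigma)$.
Hence $\Vert \theta^* f \Vert_r \leqslant m(\rho)^{(k+1)/p} \Vert f \Vert_{r+\rho}$, and $\theta^* : \cA(b) \to \cA(a)$ is a morphism of resolutions.
Following it by a morphism from $\cA(a)$ to the standard resolution, we obtain $\kappa_a \theta^* = \kappa_b$.
\end{proof}

The proof of Theorem \ref{thm-main} is now complete.

\section{Application to vanishings}
\label{s-vanishing}

Let $G$ be admissible and let $1<p<\infty$.
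Choose an Iwasawa decomposition $G = ANK$, and put $S = AN$ and $n = d-1$.
The group $S$ is diffeomorphic to $\mathbf{R}^D$.
It is closed and cocompact in $G$, so by Theorem \ref{thm-main} it has the same group $L^p$-cohomology as $G$.
We denote by $\mathfrak{a} \subset \mathfrak{s}$ the Lie algebras of $A \subset S$.

Besides the structure theory of parabolic subgroups, we quote two classical results.
\begin{itemize}
\item (Heintze \cite{Hei}, Pansu \cite{Pa89}.)
Let $\mathbf{R}$ act on a simply connected nilpotent Lie group $N'$ through a diagonalizable derivation with eigenvalues $0 < \lambda_1 \leqslant \dots \leqslant \lambda_q$.
Then $\mathbf{R} \ltimes N'$ has a left-invariant metric of negative curvature, whose boundary is a $q$-sphere of conformal dimension $(\lambda_1 + \dots + \lambda_q)/\lambda_1$.
This number and $q$ are quasi-isometry invariants, and for $\mathbb{H}^d$ both equal $d-1$.
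\item (van Est's theorem \cite[Chap.~III, \S 7]{Gui}.)
For a Banach $S$-module $V$ with space of smooth vectors $V^\infty$, the space $\Hct^*(S,V)$ is isomorphic to the cohomology of the Chevalley--Eilenberg complex $\Hom(\Lambda^* \mathfrak{s}, V^\infty)$.
\end{itemize}
The first one serves only to translate admissibility into algebra, a translation also made in \cite[\S 7]{BR}.

\begin{lemma}
\label{lem-xi}
There is $\xi \in \mathfrak{a}$ such that $\ad \xi$ is diagonalizable on $\mathfrak{s}$, with eigenvalues $1$ and $0$ of respective multiplicities $n$ and $D-n$.
\end{lemma}

\begin{proof}
Conjugate the given parabolic subgroup $P$ so that it contains $S$, and let $M_P A_P N_P$ be its Langlands decomposition.
The group $A_P N_P$ is cocompact in the radical of $P$, hence quasi-isometric to $\mathbb{H}^d$.
Its subgroup $A_P$ is a retract, hence undistorted.
As $\mathbf{R}^2$ does not embed quasi-isometrically in $\mathbb{H}^d$, we get $\dim A_P = 1$.
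So the Lie algebra of $A_P$ is spanned by an element $\xi$ on which one simple root equals $1$ and the others vanish.
The operator $\ad \xi$ is diagonalizable on $\mathfrak{s}$.
It vanishes on a complement of the Lie algebra of $N_P$, and on that Lie algebra its eigenvalues are $1 = \lambda_1 \leqslant \dots \leqslant \lambda_q$.
The first quoted result gives $q = n$ and $\sum \lambda_i = n$, so every $\lambda_i$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-vanishing}]
Let $S$ act on the Banach space $W^k = \Hom\bigl(\Lambda^k \mathfrak{s}, L^p(S)\bigr)$ by
$$(g \cdot \omega)(Y_1, \dots, Y_k) = g \cdot \omega\bigl(\Ad(g^{-1})Y_1, \dots, \Ad(g^{-1})Y_k\bigr).$$
The Fr\'echet spaces $W^k_\infty$ of smooth vectors form the Chevalley--Eilenberg complex of $L^p(S)$.
Its differential $\delta$ is continuous and equivariant.
Let $\omega \in W^k_\infty$ be a cocycle, with $k$ in one of the two stated ranges.
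We must show that $\omega$ is a coboundary.

\emph{Smoothing.}
For $Y \in \mathfrak{s}$, let $\iota_Y$ be the interior product.
Cartan's formula gives
\begin{equation}
\label{eq-cartan}
\exp(tY) \cdot \omega - \omega = \delta \int_0^t \exp(\tau Y) \cdot \iota_Y \omega \, d\tau.
\end{equation}
Let $\psi$ be a smooth probability density on $S$ with compact support in an exponential chart, and put $R\eta = \int_S \psi(g) \, g \cdot \eta \, dg$.
Then $R$ maps $W^*$ continuously to $W^*_\infty$, and it commutes with $\delta$ on $W^*_\infty$.
Averaging \eqref{eq-cartan} for $t=1$ over $g = \exp Y$ shows that $R\omega - \omega$ is a coboundary.

\emph{Contraction.}
Fix a basis of $\mathfrak{s}$ that contains $\xi$ and consists of eigenvectors of $\ad \xi$.
A component of a cochain is its value on a tuple of distinct basis vectors, and its \emph{weight} $j$ is the number of these vectors with eigenvalue $1$.
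Since $\det \Ad(\exp t\xi) = e^{nt}$, right translation by $\exp t\xi$ multiplies norms in $L^p(S)$ by $e^{nt/p}$.
So $\exp t\xi$ multiplies the norm of a component of weight $j$ by $e^{(n/p - j)t}$.
The non-zero components of $\omega$ satisfy $k-D+n \leqslant j \leqslant k$.
Those of $\iota_\xi \omega$ do not have $\xi$ among their arguments, so they satisfy $k-D+n \leqslant j \leqslant k-1$.

If $k > n/p + D-n$, let $t \to +\infty$.
If $k \leqslant n/p$, let $t \to -\infty$.
In both cases $\exp(t\xi) \cdot \iota_\xi \omega$ decays exponentially, so that
$$\eta_t = \int_0^t \exp(\tau \xi) \cdot \iota_\xi \omega \, d\tau$$
converges in $W^{k-1}$ to some $\eta$ (with $\eta_t = \eta = 0$ if $k=0$).
In both cases the operators $\exp t\xi$ on $W^k$ are uniformly bounded, and they move any compact support out of every compact set.
As $1<p<\infty$, it follows that $\exp(t\xi) \cdot \omega \to 0$ weakly in $W^k$.

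By \eqref{eq-cartan} we have $R\bigl(\exp(t\xi) \cdot \omega\bigr) - R\omega = \delta R \eta_t$.
In the limit, $-R\omega = \delta R \eta$ with $R\eta \in W^{k-1}_\infty$.
So $R\omega$ is a coboundary, and therefore $\omega$ is one too.
\end{proof}

\begin{thebibliography}{BBBS26}

\bibitem[BBBS26]{BBBS}
Saar Bader, Shaked Bader, U.~Bader and R.~Sauer:
\newblock Fixed point properties and cohomology of Banach representations of arithmetic groups.
\newblock arXiv:2609.24951.

\bibitem[Bla79]{Bl}
Ph.~Blanc:
\newblock Sur la cohomologie continue des groupes localement compacts.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 12(2):137--168, 1979.

\bibitem[BR20]{BR}
M.~Bourdon and B.~R\'emy:
\newblock Quasi-isometric invariance of continuous group $L^p$-cohomology, and first applications to vanishings.
\newblock {\em Ann. H. Lebesgue}, 3:1291--1326, 2020. arXiv:1803.09284.

\bibitem[BR23]{BR2}
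M.~Bourdon and B.~R\'emy:
\newblock Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups.
\newblock {\em J. \'Ec. polytech. Math.}, 10, 2023. arXiv:2109.07579.

\bibitem[CT11]{CT}
Y.~Cornulier and R.~Tessera:
\newblock Contracting automorphisms and $L^p$-cohomology in degree one.
\newblock {\em Ark. Mat.}, 49(2):295--324, 2011.

\bibitem[Ele98]{Elek}
G.~Elek:
\newblock Coarse cohomology and $\ell^p$-cohomology.
\newblock {\em K-Theory}, 13:1--22, 1998.

\bibitem[Gen14]{Genton}
L.~Genton:
\newblock {\em Scaled Alexander--Spanier cohomology and $L^{q,p}$ cohomology for metric spaces}.
\newblock Thesis no.~6330, EPFL, Lausanne, 2014.

\bibitem[Gro93]{G}
M.~Gromov:
\newblock Asymptotic invariants of infinite groups.
\newblock In {\em Geometric group theory, Vol.~2}, London Math. Soc. Lecture Note Ser. 182. Cambridge Univ. Press, 1993.

\bibitem[Gui80]{Gui}
A.~Guichardet:
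\newblock {\em Cohomologie des groupes topologiques et des alg\`ebres de Lie}.
\newblock CEDIC/Fernand Nathan, Paris, 1980.

\bibitem[Hei74]{Hei}
E.~Heintze:
\newblock On homogeneous manifolds of negative curvature.
\newblock {\em Math. Ann.}, 211:23--34, 1974.

\bibitem[HM62]{HM}
G.~Hochschild and G.~D.~Mostow:
\newblock Cohomology of Lie groups.
\newblock {\em Illinois J. Math.}, 6:367--401, 1962.

\bibitem[KS22]{KS}
Ya.~Kopylov and E.~Sequeira:
\newblock On asymptotic and continuous group Orlicz cohomology.
\newblock arXiv:2209.12861.

\bibitem[Li18]{Li}
X.~Li:
\newblock Dynamic characterizations of quasi-isometry, and applications to cohomology.
\newblock {\em Algebr. Geom. Topol.}, 18, 2018. arXiv:1604.07375.

\bibitem[Mar24]{Mar}
A.~Margolis:
\newblock Coarse homological invariants of metric spaces.
\newblock arXiv:2411.04745.

\bibitem[Pan89]{Pa89}
P.~Pansu:
\newblock Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative.
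\newblock {\em Ann. Acad. Sci. Fenn. Ser. A I Math.}, 14(2):177--212, 1989.

\bibitem[Pan95]{Pa95}
P.~Pansu:
\newblock Cohomologie $L^p$ : invariance sous quasiisom\'etrie.
\newblock Preprint, 1995.

\bibitem[Pan08]{P1}
P.~Pansu:
\newblock Cohomologie $L^p$ et pincement.
\newblock {\em Comment. Math. Helv.}, 83(2):327--357, 2008.

\bibitem[SS18]{SaSc}
R.~Sauer and M.~Schr\"odl:
\newblock Vanishing of $\ell^2$-Betti numbers of locally compact groups as an invariant of coarse equivalence.
\newblock {\em Fund. Math.}, 243(3):301--311, 2018.

\bibitem[Str74]{Str}
R.~A.~Struble:
\newblock Metrics in locally compact groups.
\newblock {\em Compositio Math.}, 28:217--222, 1974.

\bibitem[Tes09]{T}
R.~Tessera:
\newblock Vanishing of the first reduced cohomology with values in an $L^p$-representation.
\newblock {\em Ann. Inst. Fourier}, 59(2):851--876, 2009.

\bibitem[Wei52]{Weil}
A.~Weil:
\newblock Sur les th\'eor\`emes de de Rham.
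\newblock {\em Comment. Math. Helv.}, 26:119--145, 1952.

\end{thebibliography}

\end{document}
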